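\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A short proof of the central limit theorem for the sample autocorrelations of a L\'evy driven moving average process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Cohen and Lindner on the asymptotic normality of the sample autocovariances and autocorrelations of a L\'evy driven moving average process sampled on a lattice. An isometry represents the sample autocovariance by a function of two variables, and periodising this function produces an approximating martingale with stationary ergodic differences. The kernel is never truncated and no limits have to be interchanged. The correction to Bartlett's formula is the contribution of the diagonal to the isometry. The proof also shows that the additional hypothesis made for the mean corrected estimators can be dropped, and we apply this to fractional L\'evy noise with unknown mean.
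\end{abstract}

\section{Introduction}

When a continuous time model is fitted to data recorded at equidistant times, the asymptotic theory of the analogous discrete time model need not apply. Moving average processes are an example: their sample autocorrelations are asymptotically normal in both settings, but with different variances. The purpose of this article is to give a short proof of the continuous time result.

Let $L=(L_t)_{t\in\bR}$ be a two sided L\'evy process with $EL_1=0$ and $\sigma^2:=EL_1^2\in(0,\infty)$. For $f\in L^2(\bR)$ and $\mu\in\bR$ consider the stationary process
\begin{equation}\label{eq-X}
X_t=\mu+\int_{\bR} f(t-s)\,dL_s,\quad t\in\bR,
\end{equation}
with autocovariance $\gamma(h)=\sigma^2\int_{\bR}f(s)f(s+h)\,ds$ and autocorrelation $\rho(h)=\gamma(h)/\gamma(0)$. It is observed at the multiples of a fixed $\Delta>0$. With $\overline X_{n;\Delta}:=n^{-1}\sum_{t=1}^nX_{t\Delta}$, the estimators of $\gamma(p\Delta)$, $p\in\bN=\{0,1,2,\ldots\}$, are
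\begin{align*}
\widehat\gamma_{n;\Delta}(p\Delta)&:=n^{-1}\sum_{t=1}^{n-p}(X_{t\Delta}-\overline X_{n;\Delta})(X_{(t+p)\Delta}-\overline X_{n;\Delta}),\\
\gamma^*_{n;\Delta}(p\Delta)&:=n^{-1}\sum_{t=1}^{n}X_{t\Delta}X_{(t+p)\Delta},
\end{align*}
the second being meant for $\mu=0$. Division by the value at lag zero gives the estimators $\widehat\rho_{n;\Delta}$ and $\rho^*_{n;\Delta}$ of $\rho$.

For discrete time moving averages with independent and identically distributed (i.i.d.) noise, the limiting covariance of the sample autocorrelations is given by Bartlett's formula (cf.\ Chapter~7 of Brockwell and Davis~\cite{BD}, and Hannan~\cite{Hannan}). Cohen and Lindner~\cite[Theorem~3.5]{CL} proved asymptotic normality for the model \eqref{eq-X} and found an additional term involving the fourth cumulant of $L_1$. Their theorem was extended to renewal sampling by Brandes and Curato~\cite{BC}, to quadratic forms by Nielsen and Pedersen~\cite{NP}, and to random fields by Berger~\cite{Berger}. Non-normal limits under long memory were obtained by Spangenberg~\cite{Spangenberg}.

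The proof in \cite{CL} first determines the limiting covariances of the estimators. It then truncates $f$, applies the central limit theorem for $m$-dependent sequences, shows that the truncated covariance matrices converge, and bounds the truncation error in order to interchange the two limits. Several of these steps are referred to the corresponding proofs in \cite{BD}. As far as we know, the later proofs of asymptotic normality also proceed by truncation.

We argue directly. The centred product $X_tX_{t+p}$ is the image of a function on $\bR^2$ under an isometry which turns conditional expectations into restrictions to quadrants. The centred sum $\sum_{t=1}^nX_tX_{t+p}$ corresponds to the sum of $n$ translates of one function. Replace it by the sum of \emph{all} translates, restricted to $(-\infty,n]^2\setminus(-\infty,0]^2$. The error is $o(\sqrt n)$ by dominated convergence, and the replacement corresponds to a martingale with stationary ergodic differences. This one approximation gives both the normal limit and its covariance.

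The ingredients have well known precedents. Martingale approximation of stationary sums goes back to Gordin~\cite{Gordin}, and the martingale used here is the sum of projections considered by Heyde~\cite{Heyde}. The closest arguments are those of Hannan and Heyde~\cite{HH} and of Phillips and Solo~\cite{PS} for sample autocovariances in discrete time. The isometry is a double stochastic integral with its diagonal retained (cf.\ It\^o~\cite{Ito}, and \cite{BGT,PT} for quadratic functionals observed in continuous time), although we need none of that theory. The cumulant calculation behind it occurs in \cite{CL,BC}, and the unfolding identity \eqref{eq-gram} is used in dimension one in \cite{CL}. What we add is the observation that the hypotheses of \cite{CL} make the periodised function square integrable over one period, and that nothing more is needed for the martingale approximation.

Section~\ref{S-2} contains the deterministic lemma on periodisation and, as a first illustration, the limit theorem for the sample mean. The main theorem is proved in Section~\ref{S-3}, using the lemma but not the result on the mean. Section~\ref{S-4} treats fractional L\'evy noise.

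We write $I(a):=\int_{\bR}a(s)\,dL_s$ for $a\in L^2(\bR)$, and $f_t(s):=f(t-s)$, so that $X_t=\mu+I(f_t)$. Sums without limits run over $\bZ$, and $v'$ is the transpose of $v$. Replacing $L_t$ by $L_{\Delta t}$ and $f$ by $f(\Delta\,\cdot)$ multiplies the cumulants of $L_1$ by $\Delta$ and divides the integrals involving $f$ by $\Delta$. It changes neither the hypotheses nor the limits below, so in all proofs we take $\Delta=1$ and omit it from the notation.

\section{Periodisation and asymptotic normality of the sample mean}\label{S-2}

Let $r\in\{1,2\}$ and $\be:=(1,\ldots,1)'\in\bR^r$. Put
$$Q_j:=(-\infty,j]^r,\qquad A_j:=Q_j\setminus Q_{j-1}=A_0+j\be,\qquad j\in\bZ,$$
so that the sets $A_j$ partition $\bR^r$. Let $m$ be a $\sigma$-finite Borel measure on $\bR^r$ which is invariant under translation by $\be$, and denote the inner product and norm of $L^2(m)$ by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The translates and the \emph{periodisation} of a function $\varphi$ are
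$$T^t\varphi(x):=\varphi(x-t\be),\qquad \Pi\varphi:=\sum_tT^t\varphi .$$
We call $\varphi\in L^2(m)$ \emph{admissible} if $\sum_t\langle|\varphi|,T^t|\varphi|\rangle<\infty$.

\begin{lemma}\label{lem-per}
A function $\varphi\in L^2(m)$ is admissible if and only if $\int_{A_0}(\Pi|\varphi|)^2\,dm<\infty$. If $\varphi$ and $\chi$ are admissible, then
\begin{equation}\label{eq-gram}
\int_{A_0}\Pi\varphi\;\Pi\chi\,dm=\sum_t\langle\varphi,T^t\chi\rangle
\end{equation}
with an absolutely convergent series, and
\begin{equation}\label{eq-approx}
\lim_{n\to\infty}n^{-1/2}\Big\|\sum_{t=1}^nT^t\varphi-\sum_{j=1}^n\one_{A_j}\Pi\varphi\Big\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
By the invariance of $m$, every non-negative or integrable $G$ satisfies
\begin{equation}\label{eq-unfold}
\int_{\bR^r} G\,dm=\int_{A_0}\sum_jG(x+j\be)\,m(dx).
\end{equation}
Since $\Pi\chi$ is periodic, the choice $G=\varphi\,\Pi\chi$ gives \eqref{eq-gram} in $[0,\infty]$ for all $\varphi,\chi\ge0$. This proves the first assertion. For admissible $\varphi,\chi$ it also shows, by the Cauchy--Schwarz inequality, that $|\varphi|\,\Pi|\chi|$ is integrable, so the same choice gives \eqref{eq-gram} in general.

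Let $R_n$ be the function inside the norm in \eqref{eq-approx}, and let $\iota_n:=\one_{\{1,\ldots,n\}}\in\ell^2(\bZ)$. For almost every $x\in A_0$ and all $j\in\bZ$,
$$R_n(x+j\be)=\sum_tT^t\varphi(x)\,\big(\iota_n(j+t)-\iota_n(j)\big).$$
As $\sum_j(\iota_n(j+t)-\iota_n(j))^2=2\min(|t|,n)$, equation \eqref{eq-unfold} and the triangle inequality in $\ell^2(\bZ)$ yield
$$n^{-1}\|R_n\|^2\le2\int_{A_0}\Big(\sum_t|T^t\varphi|\,\min(|t|/n,1)^{1/2}\Big)^2dm .$$
The inner sum is at most $\Pi|\varphi|$ and tends to zero wherever $\Pi|\varphi|$ is finite. Dominated convergence gives \eqref{eq-approx}.
\end{proof}

The case $r=1$ gives Theorem~2.1 of \cite{CL}.

\begin{theorem}\label{thm-mean}
Assume that
\begin{equation}\label{eq-F}
\int_0^\Delta\Big(\sum_k|f(u+k\Delta)|\Big)^2du<\infty .
\end{equation}
Then $v:=\sum_k\gamma(k\Delta)$ converges absolutely and equals $\sigma^2\int_0^\Delta\big(\sum_kf(u+k\Delta)\big)^2du$, and $\sqrt n\,(\overline X_{n;\Delta}-\mu)\stackrel{d}{\to}N(0,v)$ as $n\to\infty$.
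\end{theorem}

\begin{proof}
Let $m$ be $\sigma^2$ times Lebesgue measure on $\bR$, so that $I:L^2(m)\to L^2(P)$ is an isometry and $X_t-\mu=I(T^tf_0)$. By \eqref{eq-F}, $f_0$ is admissible, and \eqref{eq-gram} gives the assertions on $v$. By \eqref{eq-approx}, $\sum_{t=1}^n(X_t-\mu)$ differs by $o(\sqrt n)$ in $L^2(P)$ from $\sum_{j=1}^nI(\one_{(j-1,j]}\Pi f_0)$, whose terms are i.i.d.\ with mean zero and variance $v$.
\end{proof}

\section{Asymptotic normality of the sample autocovariance and autocorrelation}\label{S-3}

From now on assume $EL_1^4<\infty$, and put $\eta:=\sigma^{-4}EL_1^4$. The fourth cumulant of $L_1$ is $\kappa:=(\eta-3)\sigma^4=\int x^4\,\nu(dx)\ge0$, where $\nu$ is the L\'evy measure. We take $r=2$ and define $m$ by
$$\int_{\bR^2}G\,dm:=2\sigma^4\int_{\bR}\int_{\bR}G(s,u)\,ds\,du+\kappa\int_{\bR}G(s,s)\,ds .$$
Let $H$ be the closed subspace of symmetric functions in $L^2(m)$. For $a,b\in L^2(\bR)\cap L^4(\bR)$ it contains $(a\odot b)(s,u):=\frac12\big(a(s)b(u)+a(u)b(s)\big)$, and
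\begin{equation}\label{eq-inner}
\langle a_1\odot a_2,a_3\odot a_4\rangle=\kappa\int a_1a_2a_3a_4+\sigma^4\int a_1a_3\int a_2a_4+\sigma^4\int a_1a_4\int a_2a_3,
\end{equation}
with Lebesgue integrals over $\bR$ on the right.

The path segments $Z_j:=(L_{j-1+s}-L_{j-1})_{s\in[0,1]}$, $j\in\bZ$, are i.i.d.\ and determine $L$. We may therefore work on their sequence space, where the shift $\theta$, given by $Z_j\circ\theta=Z_{j+1}$, is measure preserving and ergodic. Let $\cF_j:=\sigma(Z_i:i\le j)$.

\begin{proposition}\label{prop-J}
There is a linear isometry $J:H\to L^2(P)$ with
\begin{equation}\label{eq-J}
J(a\odot b)=I(a)I(b)-E[I(a)I(b)],\qquad a,b\in L^2(\bR)\cap L^4(\bR).
\end{equation}
For all $\varphi\in H$ and $j\in\bZ$ it satisfies
\begin{equation}\label{eq-Jprop}
J(T^j\varphi)=J(\varphi)\circ\theta^j,\qquad E[J(\varphi)\mid\cF_j]=J(\one_{Q_j}\varphi).
\end{equation}
\end{proposition}

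\begin{proof}
By the L\'evy--Khintchine formula, the characteristic exponent $\psi$ of $L_1$ has bounded continuous derivatives of orders $2$, $3$ and $4$, and $\psi(0)=\psi'(0)=0$. Hence, for $a\in L^2(\bR)\cap L^4(\bR)$, the exponent in the standard formula $Ee^{izI(a)}=\exp\int\psi(za(s))\,ds$ can be differentiated four times under the integral. So $I(a)$ has a finite fourth moment and fourth cumulant $\kappa\int a^4$, that is,
$$EI(a)^4=\kappa\int a^4+3\sigma^4\Big(\int a^2\Big)^2 .$$
Polarising this identity and subtracting $E[I(a_1)I(a_2)]\,E[I(a_3)I(a_4)]$, we find that $\Cov\big(I(a_1)I(a_2),I(a_3)I(a_4)\big)$ equals the right hand side of \eqref{eq-inner}. Thus \eqref{eq-J} preserves inner products and extends to a linear isometry on the closed span of the functions $a\odot b$. This span is $H$, because indicators of bounded rectangles span a dense subspace of $L^2(m)$, and symmetrisation is a contraction.

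By linearity and continuity it suffices to check \eqref{eq-Jprop} for $\varphi=a\odot b$. The first identity holds since $I(a)\circ\theta^j=I(a(\cdot-j))$. For the second, write $a=a_\le+a_>$ with $a_\le:=a\one_{(-\infty,j]}$, and likewise for $b$. Then $I(a_\le),I(b_\le)$ are $\cF_j$-measurable, while the pair $I(a_>),I(b_>)$ is centred and independent of $\cF_j$. Therefore
$$E[I(a)I(b)\mid\cF_j]=I(a_\le)I(b_\le)+E[I(a_>)I(b_>)] .$$
Subtracting the mean gives $J(a_\le\odot b_\le)=J(\one_{Q_j}\varphi)$.
\end{proof}

We use the martingale central limit theorem of Billingsley~\cite{Billingsley} and Ibragimov~\cite{Ibragimov}, which reads as follows in vector form (by the Cram\'er--Wold device). \emph{If $(D_j)_{j\in\bZ}$ is a strictly stationary ergodic sequence of square integrable martingale differences, then $n^{-1/2}\sum_{j=1}^nD_j\stackrel{d}{\to}N(0,E[D_0D_0'])$.}

The next theorem is Theorem~3.5 of \cite{CL}, except that condition \eqref{eq-F}, imposed there for $\widehat\gamma_{n;\Delta}$ and $\widehat\rho_{n;\Delta}$, is not required.

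\begin{theorem}\label{thm-main}
Let $L$ be a non-zero L\'evy process with mean zero and finite fourth moment, let $\Delta>0$ and $f\in L^2(\bR)\cap L^4(\bR)$, and put
$$g_{p;\Delta}(u):=\sum_kf(u+k\Delta)f(u+(k+p)\Delta),\qquad p\in\bN .$$
Assume that
\begin{equation}\label{eq-hyp}
\int_0^\Delta g_{0;\Delta}(u)^2\,du<\infty
\quad\text{and}\quad
\sum_k\Big(\int_{\bR}|f(s)f(s+k\Delta)|\,ds\Big)^2<\infty .
\end{equation}
Then the following hold for every $h\in\bN$ as $n\to\infty$.

\noindent(a) If $\mu=0$, then
$$\sqrt n\,\big(\gamma^*_{n;\Delta}(p\Delta)-\gamma(p\Delta)\big)_{p=0,\ldots,h}\stackrel{d}{\to}N(0,V),$$
where $V=(v_{pq})_{p,q=0,\ldots,h}$ has the entries
\begin{multline}\label{eq-V}
v_{pq}=(\eta-3)\sigma^4\int_0^\Delta g_{p;\Delta}(u)g_{q;\Delta}(u)\,du\\
+\sum_k\big[\gamma(k\Delta)\gamma((k-p+q)\Delta)+\gamma((k+q)\Delta)\gamma((k-p)\Delta)\big].
\end{multline}
(b) For every $\mu\in\bR$, the same convergence holds with $\widehat\gamma_{n;\Delta}$ in place of $\gamma^*_{n;\Delta}$.

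\noindent(c) If $f$ does not vanish almost everywhere, then
$$\sqrt n\,\big(\widehat\rho_{n;\Delta}(i\Delta)-\rho(i\Delta)\big)_{i=1,\ldots,h}\stackrel{d}{\to}N(0,W),$$
and for $\mu=0$ the same is true of $\rho^*_{n;\Delta}$. Here $W=(w_{ij})_{i,j=1,\ldots,h}$ has the entries
$$w_{ij}=\widetilde w_{ij}+\frac{(\eta-3)\sigma^4}{\gamma(0)^2}\int_0^\Delta\big(g_{i;\Delta}-\rho(i\Delta)g_{0;\Delta}\big)\big(g_{j;\Delta}-\rho(j\Delta)g_{0;\Delta}\big)\,du,$$
and, with $\rho_k:=\rho(k\Delta)$, Bartlett's formula gives
\begin{align*}
\widetilde w_{ij}&=\sum_k\big(\rho_{k+i}\rho_{k+j}+\rho_{k-i}\rho_{k+j}+2\rho_i\rho_j\rho_k^2-2\rho_i\rho_k\rho_{k+j}-2\rho_j\rho_k\rho_{k+i}\big)\\
&=\sum_{k=1}^\infty(\rho_{k+i}+\rho_{k-i}-2\rho_i\rho_k)(\rho_{k+j}+\rho_{k-j}-2\rho_j\rho_k).
\end{align*}
\end{theorem}

\begin{proof}
(a) Let $\varphi_p:=f_0\odot f_p$. Then $T^t\varphi_p=f_t\odot f_{t+p}$, so that
\begin{equation}\label{eq-rep}
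n\big(\gamma_n^*(p)-\gamma(p)\big)=J\Big(\sum_{t=1}^nT^t\varphi_p\Big).
\end{equation}
By \eqref{eq-inner},
$$\langle\varphi_p,T^t\varphi_q\rangle=\kappa\int f_0f_pf_tf_{t+q}+\gamma(t)\gamma(t-p+q)+\gamma(t+q)\gamma(t-p).$$
Summed over $t$, the integral becomes $\int_{\bR}f(u)f(u+p)g_q(u)\,du=\int_0^1g_pg_q$, since $g_q$ is periodic. Hence
\begin{equation}\label{eq-sum}
\sum_t\langle\varphi_p,T^t\varphi_q\rangle=v_{pq}.
\end{equation}
To justify the summation, make the same calculation with $|f|$ in place of $f$. By the Cauchy--Schwarz inequality, $\sum_k|f(u+k)f(u+k+p)|\le g_0(u)$, and the total is at most
$$\kappa\int_0^1g_0^2+2\sigma^4\sum_t\Big(\int|f_0f_t|\Big)^2,$$
which is finite by \eqref{eq-hyp}. As $|\varphi_p|\le|f_0|\odot|f_p|$, this also shows that $\varphi_p$ is admissible.

By Lemma~\ref{lem-per}, $\one_{A_j}\Pi\varphi_p\in H$, and we can define
$$D_{j,p}:=J(\one_{A_j}\Pi\varphi_p),\qquad D_j:=(D_{j,0},\ldots,D_{j,h})' .$$
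The function $\Pi\varphi_p$ is periodic, $A_j\subset Q_j$ and $A_j\cap Q_{j-1}=\emptyset$. So \eqref{eq-Jprop} gives
$$D_j=D_0\circ\theta^j,\qquad E[D_j\mid\cF_j]=D_j,\qquad E[D_j\mid\cF_{j-1}]=0 ,$$
and $(D_j)$ is a stationary ergodic sequence of martingale differences. Since $J$ is an isometry, \eqref{eq-gram} and \eqref{eq-sum} give $E[D_0D_0']=V$, while \eqref{eq-approx} and \eqref{eq-rep} give
\begin{equation}\label{eq-mart}
\sqrt n\,\big(\gamma_n^*(p)-\gamma(p)\big)-n^{-1/2}\sum_{j=1}^nD_{j,p}\to0\quad\text{in }L^2(P).
\end{equation}
The martingale central limit theorem now proves (a).

(b) We may take $\mu=0$, since $\widehat\gamma_n$ does not depend on $\mu$. For $n>p$,
$$n\widehat\gamma_n(p)=\sum_{t=1}^{n-p}X_tX_{t+p}-\overline X_n\sum_{t=1}^{n-p}(X_t+X_{t+p})+(n-p)\overline X_n^2 .$$
This differs from $n\gamma_n^*(p)-n\overline X_n^2$ by $4p$ products, each of two variables with second moment at most $\gamma(0)$. So it is enough to show that $\sqrt n\,E\overline X_n^2\to0$. For every fixed $N$, the Cauchy--Schwarz inequality gives
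$$\sqrt n\,E\overline X_n^2\le n^{-1/2}\sum_{|k|<n}|\gamma(k)|\le n^{-1/2}\sum_{|k|\le N}|\gamma(k)|+\Big(2\sum_{|k|>N}\gamma(k)^2\Big)^{1/2}.$$
The first term tends to zero, and the second is arbitrarily small for large $N$, because $\sum_k\gamma(k)^2<\infty$ by \eqref{eq-hyp}.

(c) We have $\widehat\gamma_n(0)\to\gamma(0)>0$ in probability and
$$\widehat\rho_n(i)-\rho_i=\frac{(\widehat\gamma_n(i)-\gamma(i))-\rho_i(\widehat\gamma_n(0)-\gamma(0))}{\widehat\gamma_n(0)},$$
and likewise for $\rho_n^*$. By Slutsky's theorem both vectors are asymptotically normal, with
$$w_{ij}=\gamma(0)^{-2}(v_{ij}-\rho_iv_{0j}-\rho_jv_{i0}+\rho_i\rho_jv_{00}).$$
Since $\gamma$ is even, \eqref{eq-V} can be written as
$$v_{pq}=\kappa\int_0^1g_pg_q+\frac12\sum_kc_p(k)c_q(k),\qquad c_p(k):=\gamma(k+p)+\gamma(k-p).$$
By bilinearity, $w_{ij}$ is the stated integral term plus $\frac12\sum_k\beta_i(k)\beta_j(k)$, where
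$$\beta_i(k):=\frac{c_i(k)-\rho_ic_0(k)}{\gamma(0)}=\rho_{k+i}+\rho_{k-i}-2\rho_i\rho_k .$$
As $\beta_i$ is even and $\beta_i(0)=0$, this sum equals $\sum_{k\ge1}\beta_i(k)\beta_j(k)$, the second expression for $\widetilde w_{ij}$. By evenness it also equals $\sum_k\beta_i(k)(\rho_{k+j}-\rho_j\rho_k)$, which expands to the first.
\end{proof}

\begin{remark}
Under \eqref{eq-hyp}, the convergence $n\Cov(\gamma^*_{n;\Delta}(p\Delta),\gamma^*_{n;\Delta}(q\Delta))\to v_{pq}$, which is the starting point in \cite{CL}, is a consequence of \eqref{eq-mart}.
\end{remark}

\begin{remark}
For $\Delta=1$, the matrix $W$ is the Gram matrix in $L^2(A_0,m)$ of the functions $\Pi(\varphi_i-\rho_i\varphi_0)/\gamma(0)$. The planar part of $m$ contributes Bartlett's formula. On the diagonal $\Pi\varphi_p(s,s)=g_p(-s)$, and the mass of $m$ there contributes the correction term.
\end{remark}

\section{An application to fractional L\'evy noise with unknown mean}\label{S-4}

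Let $\Delta=1$ and $d\in(0,1/2)$. Up to constant factors, the two fractional L\'evy noises considered in \cite{CL} have the kernels
\begin{equation}\label{eq-frac}
f(s)=s_+^d-(s-1)_+^d\qquad\text{and}\qquad f(s)=|s|^d-|s-1|^d .
\end{equation}
These are not integrable, so \eqref{eq-F} fails, and the estimators of $d$ in \cite{CL} are based on $\rho_n^*$. Theorem~\ref{thm-main} allows the mean corrected sample autocorrelation to be used instead.

\begin{proposition}
Let $L$ be as in Theorem~\ref{thm-main}, let $f$ be one of the kernels \eqref{eq-frac} with $d\in(0,1/4)$, and let $\mu\in\bR$. Then $\widehat d_n:=\log(1+\widehat\rho_n(1))/(2\log2)$ satisfies
$$\sqrt n\,(\widehat d_n-d)\stackrel{d}{\to}N\big(0,\,w_{11}/(2^{2d+1}\log2)^2\big),\quad n\to\infty .$$
\end{proposition}

\begin{proof}
We have $|f(s)|\le C(1+|s|)^{d-1}$ for some constant $C$. Hence $f\in L^2(\bR)\cap L^4(\bR)$, $g_0$ is bounded, and for $k\ne0$
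$$\int_{\bR}|f(s)f(s+k)|\,ds\le C^2|k|^{2d-1}\int_{\bR}|s|^{d-1}|s+1|^{d-1}\,ds .$$
The last integral is finite and $4d-2<-1$, so \eqref{eq-hyp} holds. By homogeneity, $f(s)+f(s-1)=2^df(s/2)$. The variance of $X_0+X_1$ is therefore $2^{2d+1}\gamma(0)$, which gives $\rho(1)=2^{2d}-1$. The claim follows from Theorem~\ref{thm-main}(c) and the delta method.
\end{proof}

\end{document}
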